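# Third Order Asymptotics in Covert Communication

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a bounded number of nats, how much information can be sent covertly over a discrete memoryless channel (DMC) with an arbitrary finite input alphabet, under a maximum probability of error constraint. The result holds for three covertness metrics: relative entropy, variational distance, and probability of missed detection at a fixed probability of false alarm. When the dispersion is positive, the terms of order $n^{1/2}$ and $n^{1/4}$ are followed by $\frac14\log n$ and a bounded remainder. A finite-dimensional maximization covers the remaining channels. The best earlier expansions were limited to binary inputs and had a remainder $O(\log n)$. We also obtain the second-order asymptotics of the secret key for binary inputs, and the first- and second-order asymptotics under an average probability of error constraint. In both problems the second-order term scales as $n^{1/4}\sqrt{\log n}$.

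## I. Introduction

In covert communication, also called communication with low probability of detection, a transmitter must reach its receiver while an adversary remains unable to tell whether anything was sent. Bash, Goeckel, and Towsley [1] showed that the number of bits that can be sent in this way over $n$ uses of a Gaussian channel grows like $\sqrt n$. Che, Bakshi, and Jaggi [2] treated binary symmetric channels. Wang, Wornell, and Zheng [3] and Bloch [4] found the constant in this square-root law for DMCs under a relative entropy constraint.

Tahmasbi and Bloch [5] went beyond the first order for binary-input DMCs. For relative entropy they identified the second-order term, with a remainder $O(\log n)$. For variational distance and probability of missed detection they bounded that term and conjectured that their upper bounds are tight. They also pointed to three further questions: larger input alphabets, the second-order behavior of the key, and the average probability of error. Zhang, Zhou, and Li [6] recently proved the conjecture for variational distance, again for binary inputs and with a remainder $O(\log n)$. For the average probability of error, Bouette, Luzzi, and Bloch [7] gave first-order bounds for the Gaussian channel, which do not match.

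This paper establishes the following results, each for all three metrics.

- We determine the optimal number of message nats up to $O(1)$, for every finite input alphabet and every maximum probability of error $\epsilon\in(0,1)$ (Theorem 1). This identifies the third-order term, and it contains both conjectures of [5] and the expansion of [6].
- For binary inputs, we determine up to $o(n^{1/4})$ the shortest key with which second-order optimality is possible (Theorem 2).
- For the average probability of error, we determine the optimal number of message nats up to $o(n^{1/4})$, for every finite input alphabet (Theorem 3).

The third-order term $\frac14\log n$ is the analogue of the term $\frac12\log n$ in ordinary channel coding [8], [9], with $\Theta(\sqrt n)$ non-innocent symbols in place of $n$ channel uses. Three arguments are needed to reach it. First, random constant-composition codes are so sparse that all their codewords are reliable simultaneously. Hence no expurgation disturbs the adversary's distribution. Second, the output of a uniformly drawn constant-composition word is within $O(1/n)$ of a product distribution in chi-squared distance. This is an instance of the approximate independence of permutation mixtures studied by Han and Niles-Weed [10]. Third, the converse adds a small quadratic term to the linear detector of [5], in order to detect codes that mix several compositions.

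Section II states the model and the results. Section III develops the achievability and converse bounds shared by the three metrics. Section IV specializes the converse to each metric and treats the key. Section V concludes. The appendices contain a technical lemma and the proof of Theorem 3.

## II. Model and main results

### A. Notation

Logarithms are natural and $[y]^+=\max(y,0)$. We write $Q(\cdot)$ for the standard Gaussian tail function and $\mathbb D$ for relative entropy. For distributions $P,P'$ on a finite set,
$$\mathbb V(P,P')=\tfrac12\sum|P-P'|,\qquad \chi_2(P\Vert P')=\sum\frac{(P-P')^2}{P'},\qquad \beta_\alpha(P',P)=\min_{\mathcal A:\,P'(\mathcal A)\ge1-\alpha}P(\mathcal A).$$
The letters $c,C$ denote positive constants that may change from line to line. They depend only on the channel, on $\epsilon,\delta,\alpha$, and on constants fixed in the statement at hand. All inequalities are asserted for $n$ large enough, and $\eta=n^{-1/4}$ throughout.

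### B. Model and main results

The finite input alphabet $\mathcal X$ contains an innocent symbol $0$, and $\mathcal X_*=\mathcal X\setminus\{0\}$. On input $x$, the receiver's output has law $P_x$ on a finite set $\mathcal Y$, and the adversary's output has law $Q_x$ on a finite set $\mathcal Z$. For a word $\mathbf x$, the corresponding product laws are $P_{\mathbf x}$ and $Q_{\mathbf x}$. We make the usual assumptions of the square-root regime:

- $P_x\ll P_0$ and $Q_x\ll Q_0$ for all $x$, so that $P_0$ and $Q_0$ may be taken to have full support;
- $Q_0$ is not in the convex hull of $\{Q_x:x\in\mathcal X_*\}$;
- $P_x\ne P_0$ for some $x$.

**Definition 1.** A code with $M$ messages and $K$ keys assigns a codeword in $\mathcal X^n$ to each pair of key and message, and a decoder to each key. It is *$\epsilon$-reliable* if the probability of error is at most $\epsilon$ for every key and message. Let $\widehat P$ be the average of $Q_{\mathbf x}$ over the $MK$ codewords. The code is *covert* if $d(\widehat P)\le\delta$, where $d$ is one of the metrics below. The largest $M$ of an $\epsilon$-reliable covert code, with $K$ unrestricted, is denoted by $M^*$.

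| $d(P)$ | range of $\delta$ | $g(s)$ | $r$ |
|---|---|---|---|
| $\mathbb D(P\Vert Q_0^{\otimes n})$ | $(0,\infty)$ | $s^2/2$ | $\sqrt{2\delta}$ |
| $\mathbb V(P,Q_0^{\otimes n})$ | $(0,1)$ | $1-2Q(s/2)$ | $2Q^{-1}\big(\frac{1-\delta}2\big)$ |
| $1-\alpha-\beta_\alpha(Q_0^{\otimes n},P)$ | $(0,1-\alpha)$ | $1-\alpha-Q(s-\Upsilon)$ | $Q^{-1}(1-\alpha-\delta)+\Upsilon$ |

Here $\alpha\in(0,1)$ and $\Upsilon=Q^{-1}(\alpha)$. The function $g(s)$ is the value of the metric for $\mathcal N(s,1)$ against $\mathcal N(0,1)$, and $r>0$ solves $g(r)=\delta$.

The *composition* of a word is the vector $t=(t_x)_{x\in\mathcal X_*}$ that counts its non-innocent symbols. Let $D$ and $V$ be the vectors with entries
$$D_x=\mathbb D(P_x\Vert P_0),\qquad V_x=\mathrm{Var}_{P_x}\Big(\log\frac{P_x}{P_0}\Big).$$
Put $q=Q^{-1}(\epsilon)$. For real $t\ge0$, define $|t|=\sum_xt_x$ and
$$\chi(t)^2=\sum_z\frac{\big(\sum_xt_x(Q_x(z)-Q_0(z))\big)^2}{Q_0(z)},\qquad \Psi(t)=t\cdot D-q\sqrt{t\cdot V}+\tfrac12\log(1+t\cdot V).$$
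The convex-hull assumption and compactness give
$$c|t|\le\chi(t)\le C|t|.\tag{1}$$
Let $L=\max\{u\cdot D:u\ge0,\ \chi(u)\le1\}$, and let $\mathcal U$ be the set of maximizers. Let $V_{\min}$ and $V_{\max}$ be the extreme values of $u\cdot V$ on $\mathcal U$. Set $V_\epsilon=V_{\min}$ if $\epsilon<\frac12$, and $V_\epsilon=V_{\max}$ otherwise.

**Theorem 1.** *For each of the three metrics and every $\epsilon\in(0,1)$,*
$$\log M^*=\Psi_n^*+O(1),\qquad\text{where }\ \Psi_n^*=\max\{\Psi(t):t\ge0,\ \chi(t)\le r\sqrt n\}.\tag{2}$$
*If $V_\epsilon>0$, then*
$$\log M^*=rL\,n^{1/2}-\sqrt{rV_\epsilon}\,Q^{-1}(\epsilon)\,n^{1/4}+\tfrac14\log n+O(1).\tag{3}$$
*If $V_\epsilon=0$ and $\epsilon<\frac12$, then $\log M^*=rL\,n^{1/2}+O(1)$.*

For $\mathcal X=\{0,1\}$, write $D_P=D_1$, $V_P=V_1$, and $\ell_n=r\sqrt{n/\chi_2(Q_1\Vert Q_0)}$. Theorem 1 then reads
$$\log M^*=\ell_nD_P-\sqrt{\ell_nV_P}\,Q^{-1}(\epsilon)+\tfrac14\mathbf 1\{V_P>0\}\log n+O(1).\tag{4}$$

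**Remark 1.** The form (2) is needed when $V_\epsilon=0$ and $\epsilon\ge\frac12$. For example, take two non-innocent symbols with $D_1=D_2$, $V_1=0<V_2$, and $\chi(t)^2$ proportional to $(t_1+t_2)^2+t_2^2$. For $\epsilon>\frac12$ the best $t_2$ is of order $n^{1/3}$, and $\log M^*-rL\sqrt n$ is of order $n^{1/6}$.

For binary inputs, let $D_Q$ and $V_Q$ be the mean and variance of $\log(Q_1/Q_0)$ under $Q_1$.

**Theorem 2.** *Let $\mathcal X=\{0,1\}$ and $V_Q>0$. Put $a=\frac34$ for relative entropy and $a=\frac12$ for the other two metrics. There is a constant $b_0$ with the following property. If $b_0\le b_n=o(n^{1/4})$, the smallest key size $K^*$ of an $\epsilon$-reliable covert code with $\log M\ge\log M^*-b_n$ satisfies*
$$\log K^*=\Big[\ell_n(D_Q-D_P)+\sqrt{2\ell_nV_Q\log(n^a/b_n)}+\sqrt{\ell_nV_P}\,Q^{-1}(\epsilon)+o(n^{1/4})\Big]^+.$$

In particular, such codes need a key when $D_Q=D_P$, although its first-order length is zero.

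Finally, let $\overline M^*$ be defined like $M^*$, with the probability of error averaged over keys and messages. Put
$$F(p,s)=\mathbb D\big(p\,\mathcal N(0,1)+(1-p)\,\mathcal N(s,1)\,\Vert\,\mathcal N(0,1)\big)$$
for relative entropy, and $F(p,s)=(1-p)g(s)$ for the other two metrics.

**Theorem 3.** *Let $\epsilon\in(0,1)$, and suppose that $\delta/(1-\epsilon)$ lies in the range given in the table. Let $\bar r>0$ be the unique solution of $F(\epsilon,\bar r)=\delta$. Then*
$$\log\overline M^*=\bar rL\,n^{1/2}-\sqrt{\tfrac12\,\bar rV_{\min}\log n}\;n^{1/4}+o(n^{1/4}).$$

The failure of the strong converse under this criterion was observed in [5, Appendix A], by padding a code with all-zero codewords. Theorem 3 shows that such padding is optimal to second order. The factor $\sqrt{\log n}$ parallels the one found by Yang, Caire, Durisi, and Polyanskiy [11] under a long-term power constraint.

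The proof of Theorem 1 rests on two facts, each shown in both directions.

- **(P1)** Codewords of composition $t$ support $\Psi(t)+O(1)$ reliable nats.
- **(P2)** Up to an error $O(n^{-1/2})$, the adversary faces a Gaussian shift of size $\chi(t)/\sqrt n$.

An error $O(n^{-1/2})$ in the metric is offset by changing $O(1)$ symbols per codeword, which costs $O(1)$ nats.

## III. Covert communication with a generic covertness metric

Besides the inequalities of Hoeffding, Chebyshev, and Pinsker, we use four known results. In the first two, $S$ is a sum of independent random variables bounded in absolute value by $A$, with mean $\mu$ and variance $v$.

- **(F1) Berry–Esseen.** $\sup_y|\mathbb P[S-\mu>y\sqrt v]-Q(y)|\le CA/\sqrt v$ with $C$ absolute.
- **(F2) Cramér–Feller [14].** If $A$ is fixed, $v\to\infty$, and $0\le y=o(v^{1/6})$, then $\mathbb P[S-\mu>y\sqrt v]=(1+o(1))Q(y)$.
- **(F3) Bentkus [15].** Let $X_i\in\mathbb R^k$ be independent and centered, and suppose that $\sum X_i$ has invertible covariance $\Sigma$. On every convex set, the law of $\sum X_i$ differs from $\mathcal N(0,\Sigma)$ by at most $Ck^{1/4}\sum\mathbb E\Vert\Sigma^{-1/2}X_i\Vert^3$.
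- **(F4) Donsker–Varadhan.** $\mathbb D(P\Vert P')\ge\mathbb E_Pf-\log\mathbb E_{P'}e^f$ for every real function $f$.

Define
$$\imath(\mathbf x;\mathbf y)=\log\frac{P_{\mathbf x}(\mathbf y)}{P_0^{\otimes n}(\mathbf y)},\qquad \jmath(\mathbf x;\mathbf z)=\log\frac{Q_{\mathbf x}(\mathbf z)}{Q_0^{\otimes n}(\mathbf z)}.$$
When $\mathbf x$ is sent, their laws depend only on its composition $t$, and we denote the random variables by $\imath_t$ and $\jmath_t$. Each is a sum of $|t|$ independent terms bounded by a channel constant $A$. The mean of $\imath_t$ is $t\cdot D$ and its variance is $t\cdot V$.

### A. Achievability analysis

**Lemma 1.** *For $S$ as above, with $A$ fixed, $v\ge0$, and any real $\gamma$,*
$$\mathbb E\big[e^{-S}\mathbf 1\{S\ge\gamma\}\big]\le\frac{Ce^{-\gamma}}{\sqrt{1+v}}.\tag{5}$$
*Moreover, there is a constant $C_0$ such that*
$$\mathbb P[S<\mu-q\sqrt v-C_0]\le\epsilon-\frac c{\sqrt{1+v}},\qquad \mathbb P[S<\mu-q\sqrt v+C_0]\ge\epsilon+\frac c{\sqrt{1+v}}.\tag{6}$$

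*Proof.* By (F1), every unit interval has probability at most $C/\sqrt{1+v}$. Summing over the intervals $[\gamma+j,\gamma+j+1)$ gives (5), as in [8, Lemma 47].

If $v\ge C_0^2$, a shift by $C_0$ changes the Gaussian approximation in (6) by at least $cC_0/\sqrt v$. For large $C_0$ this is at least twice the error in (F1). The remaining values of $v$ are bounded. For them, Chebyshev's inequality gives (6) after increasing $C_0$, and this increase preserves the first case. ∎

The *random code of composition $t$* has $MK$ independent codewords, each uniform on the set $\mathcal T_t$ of words of composition $t$.

**Lemma 2.** *Suppose $|t|\le C_1\sqrt n$, $M\ge e^{\sqrt n/C_1}$, and $MK\le e^{C_1\sqrt n}$. With probability at least $1-1/n$, the random code under maximum-likelihood decoding has, for every $\gamma$, maximum probability of error at most*
$$\mathbb P[\imath_t<\gamma]+\frac{CMe^{-\gamma}}{1+t\cdot V}.\tag{7}$$
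*In that event, the code is $\epsilon$-reliable if $\log M\le\Psi(t)-C$.*

*Proof.* Put $v=t\cdot V$, and let $\mathbf x$ be sent. Counting ties as errors, the probability of error is at most
$$\mathbb P[\imath_t<\gamma]+\sum_{\mathbf x'}\mathbb P\big[\imath(\mathbf x';\mathbf Y)\ge\imath(\mathbf x;\mathbf Y)\ge\gamma\big],$$
where $\mathbf x'$ runs over the other codewords with the same key.

Let $\omega=\omega(\mathbf x,\mathbf x')$ be the number of positions at which both words are non-innocent. Delete these positions from $\imath(\mathbf x;\mathbf Y)$ and $\imath(\mathbf x';\mathbf Y)$, and call the remaining sums $S$ and $S'$. They are independent, and the event in the sum implies $S'\ge S-2\omega A$ and $S\ge\gamma-\omega A$.

The outputs entering $S'$ have law $P_0$. Changing the measure to $P_{\mathbf x'}$ gives $\mathbb P[S'\ge y]=\mathbb E_{P_{\mathbf x'}}[e^{-S'}\mathbf 1\{S'\ge y\}]$. The variance of $S$ under $P_{\mathbf x}$ and that of $S'$ under $P_{\mathbf x'}$ are each at least $v-\omega A^2$. Either of them, say $v'$, therefore satisfies $1+v\le(1+v')e^{\omega A^2}$. Applying (5) first to $S'$ and then to $S$ yields
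$$\mathbb P\big[\imath(\mathbf x';\mathbf Y)\ge\imath(\mathbf x;\mathbf Y)\ge\gamma\big]\le\frac{CB^\omega e^{-\gamma}}{1+v},\qquad B=e^{3A+A^2}.$$

It remains to show that $\sum_{\mathbf x'}B^\omega\le CM$ for all codewords $\mathbf x$ at once. Given $\mathbf x$, the overlaps are independent, and
$$\mathbb P[\omega\ge j]\le\binom{|t|}j\Big(\frac{|t|}n\Big)^j\le\frac{C_1^{2j}}{j!}.$$
Hence $\mathbb EB^\omega\le e^{C_1^2B}$. Take $j=\lceil\sqrt{n/\log n}\,\rceil$. The probability that some pair of codewords has $\omega\ge j$ is at most $(MK)^2e^{-c\sqrt{n\log n}}$.

By Hoeffding's inequality, $\sum_{\mathbf x'}B^{\min(\omega,j)}$ exceeds $M(e^{C_1^2B}+1)$ with probability at most $\exp(-2MB^{-2j})$. Since $B^{2j}=e^{o(\sqrt n)}$, this probability is doubly exponentially small in $\sqrt n$. A union bound over the codewords proves (7).

For the last claim, take $\gamma=t\cdot D-q\sqrt v-C_0$. By (6), the bound (7) is at most $\epsilon-(c-CMe^{-\Psi(t)})/\sqrt{1+v}$. ∎

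Let $R_t$ be the average of $Q_{\mathbf x}$ over $\mathcal T_t$. The next lemma consists of standard resolvability bounds [12], [13], with $Q_0^{\otimes n}$ as the reference measure as in [4].

**Lemma 3.** *For every $\tau$, the random code of composition $t$ satisfies*
$$\mathbb E\,\mathbb V(\widehat P,R_t)\le\mathbb P[\jmath_t>\tau]+\frac12\sqrt{\frac{e^\tau}{MK}},$$
$$\mathbb E\,\mathbb D(\widehat P\Vert Q_0^{\otimes n})\le\mathbb D(R_t\Vert Q_0^{\otimes n})+\mathbb E[\jmath_t-\tau]^++\frac{e^\tau}{MK}.$$

*Proof.* Split each $Q_{\mathbf x}(\mathbf z)$ according to whether $\jmath(\mathbf x;\mathbf z)>\tau$. The part above $\tau$ contributes at most $\mathbb P[\jmath_t>\tau]$ to the mean distance. The codebook average of the other part has variance at most $e^\tau Q_0^{\otimes n}(\mathbf z)R_t(\mathbf z)/(MK)$. Summing the square roots over $\mathbf z$ by Cauchy–Schwarz gives the first bound.

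For the second, put $\varrho=R_t/Q_0^{\otimes n}$. Jensen's inequality, applied to the codewords that were not sent, gives
$$\mathbb E\,\mathbb D(\widehat P\Vert Q_0^{\otimes n})\le\mathbb E\log\Big(\frac{e^{\jmath(\mathbf X;\mathbf Z)}}{MK}+\varrho(\mathbf Z)\Big)\le\mathbb E[\jmath_t-\tau]^++\mathbb E\log\varrho(\mathbf Z)+\frac{e^\tau}{MK}\,\mathbb E\frac1{\varrho(\mathbf Z)}.$$
Here $\mathbf Z\sim R_t$, so the last expectation is at most $1$. ∎

### B. Constant-composition distribution

Let $p_x=t_x/n$ for $x\in\mathcal X_*$, let $p_0=1-|t|/n$, and let $\overline Q=\sum_xp_xQ_x$. Every one-dimensional marginal of $R_t$ equals $\overline Q$. The next lemma is closely related to the bounds of [10], which also exploit the vanishing of the degree-one component. We give a direct proof.

**Lemma 4.** *If $|t|\le C_1\sqrt n$, then $\chi_2(R_t\Vert\overline Q^{\otimes n})\le C/n$.*

*Proof.* Discard the symbols with $p_x=0$. Let $E:L^2(p)\to L^2(\overline Q)$ be conditional expectation given the output. It fixes constants and preserves means. By Cauchy–Schwarz, its norm $\rho$ on centered functions satisfies
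$$\rho^2\le\sum_xp_x\,\chi_2(Q_x\Vert\overline Q)\le C/\sqrt n.$$

Let $\varphi=\mathbf 1_{\mathcal T_t}/p^{\otimes n}(\mathcal T_t)$, so that $R_t/\overline Q^{\otimes n}=E^{\otimes n}\varphi$. Write $\varphi=\sum_j\varphi_j$ for the orthogonal (Hoeffding) decomposition in $L^2(p^{\otimes n})$. Here $\varphi_j$ lies in the span of products of centered functions of $j$ distinct coordinates. We have $\varphi_0=1$. We also have $\varphi_1=0$, because a uniform word of $\mathcal T_t$ has marginals $p$.

The operator $E^{\otimes n}$ preserves degrees and has norm at most $\rho^j$ in degree $j$. Since $2\rho^2\le1$,
$$\chi_2(R_t\Vert\overline Q^{\otimes n})\le\sum_{j\ge2}\rho^{2j}\Vert\varphi_j\Vert^2\le4\rho^4\sum_{j\ge0}2^{-j}\Vert\varphi_j\Vert^2.$$
Let $\mathbf X\sim p^{\otimes n}$, and obtain $\mathbf X'$ by redrawing each coordinate from $p$ with probability $\frac12$. The last sum equals
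$$\mathbb E[\varphi(\mathbf X)\varphi(\mathbf X')]=\frac{\mathbb P[\mathbf X'\in\mathcal T_t\mid\mathbf X\in\mathcal T_t]}{p^{\otimes n}(\mathcal T_t)}.\tag{8}$$
We show that (8) is bounded.

If $m$ coordinates are redrawn, the event in the numerator prescribes their symbol counts $(j_x)$. The probability of these counts is $\prod_x\mathrm{Poi}_{mp_x}(j_x)/\mathrm{Poi}_m(m)$, where $\mathrm{Poi}_\mu$ is the Poisson mass function with mean $\mu$. By Stirling's formula, the maximum of $\mathrm{Poi}_\mu$ is within constant factors of $(1+\mu)^{-1/2}$. For integer $\mu$, the maximum is attained at $\mu$.

The denominator of (8) has the same form, with $m=n$ and $j_x=np_x$. The ratio is therefore at most $C$ when $m\ge n/4$. Finally, $\mathbb P[m<n/4]\le e^{-n/8}$, whereas the denominator is at least $(n+1)^{-|\mathcal X|}$. ∎

**Lemma 5.** *Suppose that $s=\chi(t)/\sqrt n$ lies in a fixed compact subset of $(0,\infty)$. Then $d(R_t)\le g(s)+C/\sqrt n$ for each metric.*

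*Proof.* We have $\overline Q/Q_0=1+\zeta/\sqrt n$, where $\zeta$ is bounded and has mean $0$ and variance $s^2$ under $Q_0$. Put $\mathcal L=\log(\overline Q^{\otimes n}/Q_0^{\otimes n})$. Its summands are $O(n^{-1/2})$.

By Taylor's formula, the mean of $\mathcal L$ is $-s^2/2+O(n^{-1/2})$ under $Q_0^{\otimes n}$ and $s^2/2+O(n^{-1/2})$ under $\overline Q^{\otimes n}$. Its variance is $s^2+O(n^{-1/2})$ under both. By (F1), its two distribution functions are within $C/\sqrt n$ of those of $\mathcal N(\mp s^2/2,s^2)$.

The mean gives $\mathbb D(\overline Q^{\otimes n}\Vert Q_0^{\otimes n})=s^2/2+O(n^{-1/2})$. The event $\{\mathcal L>0\}$ gives the variational distance $1-2Q(s/2)+O(n^{-1/2})$. For missed detection, put $\gamma=s\Upsilon-s^2/2$ and $\mathcal E=\{\mathcal L\le\gamma\}$. Every $\mathcal A$ with $Q_0^{\otimes n}(\mathcal A)\ge1-\alpha$ satisfies
$$\overline Q^{\otimes n}(\mathcal A)\ge\overline Q^{\otimes n}(\mathcal E)-e^\gamma\big(Q_0^{\otimes n}(\mathcal E)-Q_0^{\otimes n}(\mathcal A)\big)\ge Q(s-\Upsilon)-C/\sqrt n.$$

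It remains to replace $\overline Q^{\otimes n}$ by $R_t$. The two laws have equal marginals, so
$$\mathbb D(R_t\Vert Q_0^{\otimes n})=\mathbb D(R_t\Vert\overline Q^{\otimes n})+\mathbb D(\overline Q^{\otimes n}\Vert Q_0^{\otimes n}).$$
The other two metrics satisfy $|d(P)-d(P')|\le\mathbb V(P,P')$. Lemma 4 concludes the proof, since $\mathbb D\le\chi_2$ and $\mathbb V\le\sqrt{\chi_2}$. ∎

Define $\pi_t(\tau)=\mathbb E[\jmath_t-\tau]^+$ for relative entropy, and $\pi_t(\tau)=\mathbb P[\jmath_t>\tau]$ for the other two metrics.

**Theorem 4.** *Under the hypotheses of Lemmas 2 and 5, suppose that $MK\ge ne^\tau$. Then some code of composition $t$ satisfies the conclusions of Lemma 2 and*
$$d(\widehat P)\le g(s)+2\pi_t(\tau)+C/\sqrt n.$$

*Proof.* Conditioning on the event of Lemma 2 multiplies the mean of a nonnegative variable by at most $(1-1/n)^{-1}$. Apply this to $\mathbb D(\widehat P\Vert Q_0^{\otimes n})$ or to $\mathbb V(\widehat P,R_t)$, and use Lemmas 3 and 5. ∎

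*Achievability of Theorem 1.* By (1), $\Psi_n^*=rL\sqrt n+O(n^{1/4})$. Let $t^*$ be a maximizer in (2). For a constant $B$, round the entries of $(1-B/\sqrt n)t^*$ down to obtain $t$. Then $|t^*-t|=O(1)$, so $\Psi(t)\ge\Psi_n^*-O(1)$.

We have $\chi(t)\ge t\cdot D/L$, and hence
$$r/2\le s\le r-(rB-C)/\sqrt n.$$
Choose $\tau=\mathbb E\jmath_t+Cn^{1/4}\sqrt{\log n}$, so that $\pi_t(\tau)\le1/n$ by Hoeffding's inequality. Take $M=\lfloor e^{\Psi(t)-C}\rfloor$ and $K=\lceil ne^\tau/M\rceil$. Since $g'\ge c$ on $[r/2,r]$, Theorem 4 gives an $\epsilon$-reliable covert code once $B$ is large enough. Thus
$$\log M^*\ge\Psi_n^*-C.\tag{9}$$
∎

### C. Converse

For a given code, $t$ now denotes the composition of a uniformly chosen codeword, and $\mathbb E$ averages over this choice. The first lemma is a form of the meta-converse of [8].

**Lemma 6.** *Every $\epsilon$-reliable code satisfies $\mathbb E[\log M-\Psi(t)]^+\le C$.*

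*Proof.* Let $\mathcal D$ be the decoding set of a codeword $\mathbf x$, and put $\gamma=t\cdot D-q\sqrt{t\cdot V}+C_0$. By (6),
$$P_0^{\otimes n}(\mathcal D)\ge e^{-\gamma}P_{\mathbf x}(\mathcal D\cap\{\imath<\gamma\})\ge e^{-\gamma}\big(\mathbb P[\imath_t<\gamma]-\epsilon\big)\ge ce^{-\Psi(t)}.$$
The decoding sets belonging to one key are disjoint. Hence $\mathbb Ee^{\log M-\Psi(t)}\le C$, and $[y]^+\le e^y$ finishes the proof. ∎

We next build the adversary's statistic. Put $k=|\mathcal Z|-1$. Choose $\psi:\mathcal Z\to\mathbb R^k$ whose coordinates, together with the constant $1$, form an orthonormal basis of $L^2(Q_0)$. Let $a_x=\mathbb E_{Q_x}\psi$ and $a(u)=\sum_xu_xa_x$. Parseval's identity gives $\Vert a(u)\Vert=\chi(u)$.

Let $G=n^{-1/2}\sum_i\psi(Z_i)$. Under $Q_{\mathbf x}$, by (1), its mean and covariance are
$$\theta=a(t)/\sqrt n,\qquad \Sigma=I+O(\Vert\theta\Vert/\sqrt n).\tag{10}$$
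Given a unit vector $e$, decompose any vector as $\theta=\theta_1e+\theta_\perp$ with $\theta_\perp\perp e$. For $\xi\perp e$ and $\kappa\ge0$, define
$$m_\kappa(\theta)=\theta_1+\eta\big(\langle\xi,\theta_\perp\rangle+\kappa\Vert\theta_\perp\Vert^2\big),\qquad T_\kappa=m_\kappa(G)-\eta\kappa(k-1).$$

**Lemma 7.** *Suppose $\Vert\xi\Vert\le\kappa\le\log^2n$, and fix $s>0$. The following bounds hold uniformly in $e$, $\xi$, $\kappa$, the word $\mathbf x$, and the real number $y$.*

- *(a)* $\big|Q_{\mathbf x}[T_\kappa>y]-Q(y-m_\kappa(\theta))\big|\le C(1+\kappa)^2(1+\Vert\theta\Vert^2)/\sqrt n$.
- *(b)* $\big|\mathbb E_{Q_{\mathbf x}}T_\kappa-m_\kappa(\theta)\big|\le C\kappa\eta^3\Vert\theta\Vert$.
- *(c)* $\log\mathbb E_{Q_0^{\otimes n}}e^{sT_\kappa}\le s^2/2+C(1+\kappa)^2/\sqrt n$.
- *(d)* $Q_0^{\otimes n}[\Vert G\Vert>\log n]\le Ce^{-c\log^2n}$. *If* $\Vert\theta\Vert>2\log n$, *then* $Q_{\mathbf x}[\Vert G\Vert>\log n]\ge1-C/\log^2n$.

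*Proof.* (a) We may assume $\Vert\theta\Vert\le c\sqrt n$, since otherwise the bound is trivial. The function $m_\kappa$ is convex, so $\{T_\kappa\le y\}$ is the event that $G$ lies in a convex set. Apply (F3), then (10) and Pinsker's inequality for two Gaussian laws. This replaces $G$ by $\theta+N$, with $N\sim\mathcal N(0,I)$, at a cost $C(1+\Vert\theta\Vert)/\sqrt n$.

After this replacement, $T_\kappa=m_\kappa(\theta)+N_1+\eta\Xi$, where
$$\Xi=\langle\xi+2\kappa\theta_\perp,N_\perp\rangle+\kappa(\Vert N_\perp\Vert^2-k+1).$$
The variable $\Xi$ is centered, independent of $N_1$, and has variance at most $C\kappa^2(1+\Vert\theta\Vert^2)$. A second-order Taylor expansion of $\mathbb EQ(y-m_\kappa(\theta)-\eta\Xi)$ gives (a).

(b) The difference is $\eta\kappa$ times the trace of $\Sigma-I$ on $e^\perp$. Now use (10).

(c) Write $T_\kappa=G_1+\eta Y$. Then
$$\mathbb E_{Q_0^{\otimes n}}e^{sT_\kappa}=e^{s^2/2+O(n^{-1/2})}\,\widetilde{\mathbb E}e^{s\eta Y},$$
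where $\widetilde{\mathbb E}$ refers to the product of the tilted laws proportional to $Q_0e^{s\psi_1/\sqrt n}$. Under this law $G$ has mean $se+O(n^{-1/2})$ and covariance $I+O(n^{-1/2})$. Hence $\widetilde{\mathbb E}Y=O(\kappa/\sqrt n)$.

Also $|Y|\le C\kappa(1+\Vert G\Vert^2)$, and Hoeffding's inequality gives $\widetilde{\mathbb E}e^{c\Vert G\Vert^2}\le C$. Since $\eta\kappa\to0$, the inequality $e^y\le1+y+y^2e^{|y|}$ yields $\widetilde{\mathbb E}e^{s\eta Y}\le1+C(1+\kappa)^2/\sqrt n$.

(d) These are the inequalities of Hoeffding and Chebyshev. ∎

Let $\Psi_n^\circ$ be the closed-form expression of Theorem 1, without its $O(1)$ term, in the two cases where one is given. In the remaining case let $\Psi_n^\circ=\Psi_n^*$. Evaluating $\Psi$ at $r\sqrt n\,u$, for $u\in\mathcal U$ with $u\cdot V=V_\epsilon$, shows that
$$\Psi_n^\circ\le\Psi_n^*+C.\tag{11}$$
Put $\lambda(y)=2Ly$ for $y\ge0$, and $\lambda(y)=Ly/2$ for $y<0$. The next lemma is proved in Appendix A.

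**Lemma 8.** *There are constants $\kappa\ge1$ and $C_2$ with the following property. For every large $n$ there are a unit vector $e$, with $\langle a_x,e\rangle\ge0$ for all $x$, and a vector $\xi\perp e$, with $\Vert\xi\Vert\le\kappa$, such that for all $t\ge0$,*
$$\Psi(t)\le\Psi_n^\circ+C_2+\sqrt n\,\lambda\big(m_\kappa(\theta)-r\big).$$

Fix these $e,\xi,\kappa$, and put $\overline m=\min(m_\kappa(\theta),r+1)$. Note that $\theta_1\ge0$ and $m_\kappa(\theta)\ge\theta_1-C\eta\ge-1$.

**Theorem 5.** *Let $h$ be a fixed function with $c\le h'\le C$ on $[-1,r+1]$. Suppose that every covert code satisfies*
$$\mathbb Eh(\overline m)\le h(r)+C/\sqrt n.\tag{12}$$
*Then $\log M^*\le\Psi_n^\circ+C$.*

*Proof.* Put $y=(\Psi(t)-\Psi_n^\circ-C_2)/\sqrt n$. By Lemma 8,
$$h(\overline m)-h(r)\ge c\min([y]^+,1)-C[-y]^+.$$
The right-hand side is nondecreasing and Lipschitz in $y$.

Suppose that $B=\log M-\Psi_n^\circ-C_2$ is positive. We have $\sqrt n\,y\ge B-[\log M-\Psi(t)]^+$. Averaging over the code and using Lemma 6 gives
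$$\sqrt n\,\big(\mathbb Eh(\overline m)-h(r)\big)\ge c\min(B,\sqrt n)-C.$$
With (12), this bounds $B$ by a constant. ∎

By (9), (11), and Theorem 5, Theorem 1 follows once (12) is proved for each metric.

## IV. Covert communication with specific covertness metrics

### A. Covertness in relative entropy

*Converse of Theorem 1.* Apply (F4) with $f=rT_{\kappa+1}$. Since $\delta=r^2/2$, Lemma 7(c) gives $\mathbb E_{\widehat P}T_{\kappa+1}\le r+C/\sqrt n$.

For each codeword, Lemma 7(b) gives
$$\mathbb E_{Q_{\mathbf x}}T_{\kappa+1}\ge m_\kappa(\theta)+\eta\Vert\theta_\perp\Vert^2-C\eta^3(\theta_1+\Vert\theta_\perp\Vert)\ge m_\kappa(\theta)-C\eta^3(1+\theta_1).$$
Because $\theta_1\le m_\kappa(\theta)+1$, the last expression is at least $\overline m-C\eta^3$. Thus (12) holds with $h(y)=y$. ∎

### B. Covertness with probability of missed detection and variational distance

*Converse of Theorem 1.* For variational distance, set $\alpha=(1-\delta)/2$ and $\Upsilon=Q^{-1}(\alpha)=r/2$. For both metrics, put $h(y)=Q(\Upsilon-y)$, so that $h(r)=\alpha+\delta$. Covertness then implies $\widehat P(\mathcal R)\le h(r)$ for every set $\mathcal R$ with $Q_0^{\otimes n}(\mathcal R)\le\alpha$.

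Take
$$\mathcal R=\{T_{\kappa+1}>\Upsilon+C_3/\sqrt n\}\cup\{\Vert G\Vert>\log n\}.$$
By Lemma 7(a) and (d), $Q_0^{\otimes n}(\mathcal R)\le\alpha$ for a large constant $C_3$. It suffices to prove that every word satisfies
$$Q_{\mathbf x}(\mathcal R)\ge h(\overline m)-C/\sqrt n.\tag{13}$$

If $\Vert\theta\Vert>2\log n$, this follows from Lemma 7(d), since $h(r+1)<1$. Otherwise $m_\kappa(\theta)$ and $m_{\kappa+1}(\theta)$ both equal $\theta_1+o(1)$, and Lemma 7(a) gives
$$Q_{\mathbf x}(\mathcal R)\ge h\big(m_\kappa(\theta)+\eta\Vert\theta_\perp\Vert^2\big)-C\eta^2(1+\theta_1^2+\Vert\theta_\perp\Vert^2).$$
If $\theta_1>r+2$, the right-hand side exceeds $h(r+1)$. If $0\le\theta_1\le r+2$, the argument of $h$ stays in a fixed compact interval, on which $h'\ge c$. The right-hand side is then at least
$$h(m_\kappa(\theta))+(c\eta-C\eta^2)\Vert\theta_\perp\Vert^2-C\eta^2.$$
This proves (13), and hence (12). ∎

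The proof of Theorem 1 is complete.

### C. The size of the key

Let $\mathcal X=\{0,1\}$, so that a composition is a weight $w$. Put $s_n=\sqrt{2\log(n^a/b_n)}$, which is of order $\sqrt{\log n}$. For $0\le w\le\ell_n$, direct estimation gives
$$\tfrac12D_P(\ell_n-w)\le\Psi(\ell_n)-\Psi(w).\tag{14}$$
For $\ell_n/2\le w\le\ell_n$, the same difference is at most $2D_P(\ell_n-w)$. In particular $\Psi_n^*=\Psi(\ell_n)$, which gives (4).

*Achievability of Theorem 2.* Take $w=\lfloor\ell_n-b_n/(4D_P)\rfloor$ and $M=\lfloor e^{\Psi(w)-C}\rfloor$. If $b_0$ is large, then $\log M\ge\log M^*-b_n$. Also $g(s)\le\delta-cb_n/\sqrt n$ for $s=\chi(w)/\sqrt n$.

Fix $\varepsilon>0$, and put $\sigma^2=wV_Q$, $\tau=wD_Q+(s_n+\varepsilon)\sigma$, and $\nu=s_n/\sigma$. Expanding the cumulant generating function gives
$$\mathbb Ee^{\nu(\jmath_w-\tau)}=\exp\big(-s_n^2/2-\varepsilon s_n+O(s_n^3/\sigma)\big)=o(b_nn^{-a}).$$
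We have $\mathbf 1\{y>0\}\le e^{\nu y}$, $[y]^+\le e^{\nu y}/\nu$, and $1/\nu\le Cn^{1/4}$. Hence $\pi_w(\tau)=o(b_n/\sqrt n)$ for each metric.

For large $b_0$, Theorem 4 gives an $\epsilon$-reliable covert code with $K=\lceil ne^\tau/M\rceil$. Since $\varepsilon$ is arbitrary, this is the claimed upper bound. ∎

*Converse of Theorem 2.* Take $e=a_1/\Vert a_1\Vert$, $\xi=0$, and $\kappa=0$. Then $T_0=G_1$, $\theta_1=rw/\ell_n$, and $\overline m=\min(\theta_1,r+1)$. Call a codeword *light* if $\theta_1\le r+2$. Put
$$\tau=\log(nMK),\qquad U(\mathbf z)=\sum_{\mathbf x\text{ light}}e^{\jmath(\mathbf x;\mathbf z)-\tau},$$
where repeated codewords are counted with multiplicity. With $h$ as in Section IV-A or IV-B, we claim that
$$\mathbb E\big[h(\overline m)-h(r)+c\,\pi_w(\tau)\mathbf 1\{\text{light}\}\big]\le C/\sqrt n.\tag{15}$$

For relative entropy, apply (F4) with $f=rG_1+\log(1+U)$. Hoeffding's lemma gives $\mathbb E_{Q_{\mathbf x}}e^{rG_1}\le C$ for light words. With Lemma 7(c), this yields $\log\mathbb E_{Q_0^{\otimes n}}e^f\le r^2/2+C/\sqrt n$. On the other hand, $\mathbb E_{Q_{\mathbf x}}f\ge r\theta_1+\pi_w(\tau)\mathbf 1\{\text{light}\}$. This proves (15).

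For the other metrics, use the set $\mathcal R=\{G_1>\Upsilon+C_3/\sqrt n\}\cup\{U>1\}$. Markov's inequality gives $Q_0^{\otimes n}[U>1]\le1/n$, so $Q_0^{\otimes n}(\mathcal R)\le\alpha$ for large $C_3$. A word that is not light has $Q_{\mathbf x}(\mathcal R)\ge h(r+1)$. This follows from Lemma 7(a) when $\theta_1\le2\log n$, and from Chebyshev's inequality otherwise.

For a light word, the non-innocent positions contribute at most $C$ in absolute value to $G_1$. The rest of $G_1$ is independent of $\jmath_w$ and asymptotically standard Gaussian. Therefore $Q_{\mathbf x}[G_1\le\Upsilon,\ \jmath_w>\tau]\ge c\,\pi_w(\tau)$. Since $\jmath_w>\tau$ implies $U>1$,
$$Q_{\mathbf x}(\mathcal R)\ge h(\overline m)+c\,\pi_w(\tau)-C/\sqrt n,$$
and (15) follows.

Now suppose $\log M\ge\log M^*-b_n$. Lemma 6, Theorem 1, and (14) give $\mathbb E[r-\overline m]^+\le Cb_n/\sqrt n$. Combining this with (15),
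$$\mathbb E\big[\,|\overline m-r|+\pi_w(\tau)\mathbf 1\{\text{light}\}\big]\le Cb_n/\sqrt n.$$
Some codeword therefore has $|w-\ell_n|\le Cb_n$ and $\pi_w(\tau)\le Cb_n/\sqrt n$. For each metric, using Markov's inequality in the case of relative entropy, this implies
$$\mathbb P\big[\jmath_w>\tau+n^{1/4}/\log n\big]\le Cb_nn^{-a}\log n.$$
For fixed $\varepsilon>0$ we have $Q(s_n-\varepsilon)\ge b_nn^{-a}e^{c\varepsilon\sqrt{\log n}}$, which is much larger than the right-hand side. By (F2),
$$\tau\ge wD_Q+(s_n-\varepsilon)\sqrt{wV_Q}-o(n^{1/4}).$$
Replace $w$ by $\ell_n$ at a cost $o(n^{1/4})$, subtract $\log M\le\log M^*$, and let $\varepsilon\to0$. ∎

## V. Conclusion

Up to a bounded number of nats, the three covertness metrics affect the optimal message size only through the Gaussian shift $r$ that they allow. The key behaves differently: its second-order coefficient also depends on the metric through the exponent $a$.

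Several questions remain open. The constant term in Theorem 1 is not identified. The converse for the key is proved only for binary inputs. Theorem 3 stops at the second order and does not cover the Gaussian channel of [7].

## Appendix A. A technical lemma

We first describe the maximization that defines $L$. The polyhedron $\{a(u):u\ge0,\ u\cdot D\ge L\}$ has a unique point $e$ of minimum norm, and $\Vert e\Vert=1$ by the definition of $L$. Every point $\theta$ of this polyhedron satisfies $\langle\theta,e\rangle\ge1$.

If $D_x>0$, apply this to a multiple of the $x$-th unit vector. If $D_x=0$, apply it to the sum of that unit vector and a point of $\mathcal U$. In both cases we obtain $L\langle a_x,e\rangle\ge D_x\ge0$. Hence, for $u\ge0$ and $\theta=a(u)$,
$$\Delta:=L\theta_1-u\cdot D\ge0.\tag{16}$$
Moreover, $\mathcal U=\{u\ge0:a(u)=e,\ u\cdot D=L\}$.

Fix $r>0$, and consider the linear programs that minimize and maximize $u\cdot V$ subject to $u\ge0$, $a(u)=re$, and $u\cdot D=rL$. Their values are $rV_{\min}$ and $rV_{\max}$. For each program, duality bounds $u\cdot V$, for all $u\ge0$, by its value plus a linear function of $(\theta-re,\ u\cdot D-rL)$. Since $u\cdot D-rL=L(\theta_1-r)-\Delta$, there are fixed vectors $\zeta,\zeta'\perp e$ such that
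$$u\cdot V\ge rV_{\min}+\langle\zeta,\theta_\perp\rangle-C(|\theta_1-r|+\Delta),\tag{17}$$
$$u\cdot V\le rV_{\max}+\langle\zeta',\theta_\perp\rangle+C(|\theta_1-r|+\Delta).\tag{18}$$

*Proof of Lemma 8.* Put $u=t/\sqrt n$, so that $\theta=a(u)$.

*Case 1: $V_\epsilon>0$.* We claim that, for some fixed $\xi\perp e$,
$$-q\sqrt{u\cdot V}\le-q\sqrt{rV_\epsilon}+L\langle\xi,\theta_\perp\rangle+C\big(\Vert\theta_\perp\Vert^2+|\theta_1-r|+\Delta\big).\tag{19}$$
For $q=0$ this is trivial. For $q<0$ it follows from (18) and the tangent-line bound for the square root. For $q>0$ it follows from (17), after scaling, and the inequality
$$\sqrt{[1+y-y']^+}\ge1+\tfrac12y-4y^2-2y'\qquad(y\in\mathbb R,\ y'\ge0).$$
To check this inequality, note that its right-hand side is negative for $y\le-\frac12$. For $y>-\frac12$, its left-hand side is at least $\sqrt{1+y}-\sqrt2\,y'$, and $\sqrt{1+y}\ge1+\frac12y-\frac12y^2$.

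By (1), we also have
$$\tfrac12\log(1+\sqrt n\,u\cdot V)\le\tfrac14\log n+C\big(1+|\theta_1-r|+\Vert\theta_\perp\Vert^2\big).$$
Insert this bound, (16), and (19) into $\Psi$. The total coefficient of $\Delta$ is negative for large $n$, so that term can be dropped. We obtain
$$\frac{\Psi(t)-\Psi_n^\circ}{\sqrt n}\le C\eta^2+L\big(\theta_1-r+\eta\langle\xi,\theta_\perp\rangle\big)+C_4\eta\big(\Vert\theta_\perp\Vert^2+|\theta_1-r|\big).$$
Choose $\kappa=1+\Vert\xi\Vert+C_4/L$, and write $m=m_\kappa(\theta)$. The right-hand side is at most
$$C\eta^2+L(m-r)-L\eta\Vert\theta_\perp\Vert^2+C_4\eta|\theta_1-r|.$$
Since $|\theta_1-r|\le|m-r|+2\eta\kappa(1+\Vert\theta_\perp\Vert^2)$, this is at most $C\eta^2+\lambda(m-r)$ for large $n$.

*Case 2: $V_\epsilon=0$ and $q>0$.* The function $-q\sigma+\frac12\log(1+\sigma^2)$ is bounded above on $\sigma\ge0$. By (16), $\Psi(t)\le L\sqrt n\,\theta_1+C$. Take $\xi=0$ and $\kappa=1$, and use $\theta_1\le m_1(\theta)$.

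*Case 3: $V_\epsilon=0$ and $q\le0$.* Now $\Psi$ is concave and nonnegative. The convex sets
$$\{(a(t)/\sqrt n,\,y):t\ge0,\ y\le\Psi(t)\}\qquad\text{and}\qquad\{(\theta,y):\Vert\theta\Vert\le r,\ y>\Psi_n^*\}$$
are disjoint. A hyperplane separating them is not vertical, because $\theta=0$ is interior to the ball and is attained at $t=0$. Thus there are $L_n\ge0$ and a unit vector $e_n$ such that
$$\Psi(t)\le\Psi_n^*+\sqrt n\,L_n\big(\langle\theta,e_n\rangle-r\big)\qquad\text{for all }t\ge0.$$
Taking $t=0$ gives $rL_n\sqrt n\le\Psi_n^*$. Taking $t=2r\sqrt n\,u$ with $u\in\mathcal U$ gives $2rL\sqrt n\le\Psi_n^*+rL_n\sqrt n$. Since $\Psi_n^*\sim rL\sqrt n$, it follows that $L_n\to L$. Letting a single $t_x$ tend to infinity shows that $\langle a_x,e_n\rangle\ge0$. The lemma holds with $e_n$ in place of $e$, $\xi=0$, and $\kappa=1$. ∎

## Appendix B. The average probability of error

Put $s_0=\sqrt{\frac12\log n}$ and $f_p(y)=\log(p+(1-p)e^y)$. In this appendix $N$ is a standard Gaussian variable.

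The function $F$ is smooth on $(0,1)\times(0,\infty)$, with $\partial_sF>0$. For relative entropy, this follows from $\partial_sF=(1-p)s\,\mathbb Ef_p'(sN+s^2/2)$, and $F$ increases from $0$ to $\infty$. Hence $\bar r$ is well defined.

*Achievability of Theorem 3.* Put $\varepsilon_n=\eta(\log n)^{-1/4}$, so that $Q(s_0)=o(\varepsilon_n)$. Choose $u\in\mathcal U$ with $u\cdot V=V_{\min}$. For a constant $B$, round $(\bar r-B\varepsilon_n)\sqrt n\,u$ down to obtain $t$, and put $s=\chi(t)/\sqrt n$ and $\gamma=t\cdot D-s_0\sqrt{t\cdot V}$.

Draw the random code with $\lfloor e^\gamma/n\rfloor$ messages. Take $\tau=A|t|$, so that $\pi_t(\tau)=0$, and take the smallest key size allowed by Theorem 4. On the event of Lemma 2, (7) and (F2) bound the maximum probability of error by $\varepsilon_n$. If $V_{\min}=0$, then $\imath_t$ is constant and (F2) is not needed.

For every key, append all-zero codewords, which the decoder never outputs, until they form a fraction $p\in[\epsilon-2\varepsilon_n,\epsilon-\varepsilon_n]$ of the messages. The average probability of error is then at most $\epsilon$. The adversary observes $P'=pQ_0^{\otimes n}+(1-p)\widehat P$.

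We claim that some realization in the event of Lemma 2 satisfies
$$d(P')\le F(p,s)+C\log n/\sqrt n.\tag{20}$$
For variational distance and missed detection, $d(P')\le(1-p)d(\widehat P)$, and Theorem 4 applies.

For relative entropy, with $\mathcal L$ as in Lemma 5,
$$\mathbb D(P'\Vert Q_0^{\otimes n})=\mathbb D\big(P'\,\Vert\,pQ_0^{\otimes n}+(1-p)\overline Q^{\otimes n}\big)+\mathbb E_{P'}f_p(\mathcal L).$$
By convexity, the first term is at most $\mathbb D(\widehat P\Vert\overline Q^{\otimes n})$. The mean of this quantity over the code is $\mathbb E\,\mathbb D(\widehat P\Vert Q_0^{\otimes n})-\mathbb E_{R_t}\mathcal L$, which is $O(1/n)$ by Lemmas 3 and 4.

The second term has mean $p\,\mathbb E_{Q_0^{\otimes n}}f_p(\mathcal L)+(1-p)\mathbb E_{R_t}f_p(\mathcal L)$. By Lemma 4 and Cauchy–Schwarz, replacing $R_t$ by $\overline Q^{\otimes n}$ changes it by $O(n^{-1/2})$. The function $f_p$ is 1-Lipschitz. Integrate the Gaussian approximation of $\mathcal L$ over $[-\log n,\log n]$, and use Hoeffding's inequality outside this interval. The result is $F(p,s)+O(\log n/\sqrt n)$. Conditioning as in Theorem 4 proves (20).

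For large $B$ we have $F(p,s)\le\delta-\varepsilon_n$, so the code is covert. Since $\sqrt n\,\varepsilon_n=o(n^{1/4})$, it has the required size. ∎

*Converse of Theorem 3.* Take $e$ as in (16), $\xi=0$, and $\kappa=\log^2n$. Write $m=m_\kappa(\theta)\ge0$ and $\overline m=\min(m,\bar r+1)$. We first find a smooth function $h$ with $h'>0$ such that every covert code satisfies
$$\mathbb Eh(\overline m)-h(0)\le(1-\epsilon)H+o(\eta),\qquad H=h(\bar r)-h(0).\tag{21}$$

For missed detection, take $h(y)=Q(\Upsilon-y)$. For variational distance, take the same function with $\Upsilon=\bar r/2$ and $\alpha=Q(\Upsilon)$. In both cases $h(0)=\alpha$ and $(1-\epsilon)H=\delta$. Consider the set
$$\mathcal R=\{T_\kappa>\Upsilon+n^{-1/3}\}\cup\{\Vert G\Vert>\log n\}.$$
By Lemma 7(a) and (d), $Q_0^{\otimes n}(\mathcal R)\le\alpha$, and $Q_{\mathbf x}(\mathcal R)\ge h(\overline m)-o(\eta)$ uniformly in $\mathbf x$. This gives (21).

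For relative entropy, put $f(y)=f_\epsilon(\bar ry-\bar r^2/2)$ and $h(y)=\mathbb Ef(y+N)$. Then $\delta=h(0)+(1-\epsilon)H$. Apply (F4) to the function
$$f(T_\kappa)+\mathbf 1\{\Vert G\Vert>\log n\}\log n.$$
Its exponential has mean at most $1+o(\eta)$ under $Q_0^{\otimes n}$. This follows from Lemma 7(c) at $s=\bar r$ and $s=2\bar r$, Lemma 7(d), and Cauchy–Schwarz.

The function $f$ is increasing and at least $\log\epsilon$. For $\Vert\theta\Vert\le2\log n$, integrating Lemma 7(a) gives $\mathbb E_{Q_{\mathbf x}}\min(f(T_\kappa),\log n)\ge h(\overline m)-o(\eta)$. For larger $\Vert\theta\Vert$, the mean of the whole function is at least $\log\epsilon+(1-o(1))\log n$, which exceeds $h(\bar r+1)$. This again gives (21).

Now fix $\varepsilon>0$, and put
$$\gamma=\bar rL\sqrt n-s_0\sqrt{\bar rV_{\min}}\,n^{1/4}+3\varepsilon Ln^{1/4},\qquad \sigma(t)=\mathbb P[\imath_t\ge\gamma].$$
Suppose that, for infinitely many $n$, some covert code with average error at most $\epsilon$ has $M\ge ne^\gamma$. A codeword with decoding set $\mathcal D$ is decoded correctly with probability at most $\sigma(t)+e^\gamma P_0^{\otimes n}(\mathcal D)$. Hence
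$$\mathbb E\sigma(t)\ge1-\epsilon-1/n.\tag{22}$$
We claim that every composition satisfies
$$h(\overline m)-h(0)\ge(H+c\varepsilon\eta)\,\sigma(t)-C/n.\tag{23}$$
There are three cases, in which $B$ is a large constant.

1. If $m\ge\bar r+\varepsilon\eta$, then (23) follows from $h'>0$ and $\sigma\le1$.

2. Suppose $t\cdot D\le\bar rL\sqrt n-Bs_0n^{1/4}$. Then $\imath_t$ has $O(\sqrt n)$ nonzero summands, and Hoeffding's inequality gives $\sigma(t)\le1/n$. Since $h(\overline m)\ge h(0)$, (23) holds.

3. Otherwise, (16) gives
$$\bar r-C\eta s_0\le\theta_1-\Delta/L\le\theta_1\le m<\bar r+\varepsilon\eta.$$
Hence $|\theta_1-\bar r|+\Delta\le C\eta s_0$ and $\Vert\theta_\perp\Vert^2\le Cs_0/\kappa=o(s_0^{-2})$. By (17) with $r=\bar r$,
$$s_0\sqrt{t\cdot V}\ge s_0\sqrt{\bar rV_{\min}}\,n^{1/4}-o(n^{1/4}).$$
We also have $t\cdot D\le\bar rL\sqrt n+\varepsilon Ln^{1/4}$ and $t\cdot V\le C\sqrt n$.

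   If $V_{\min}>0$, these bounds give $\gamma\ge t\cdot D-(s_0-\varepsilon')\sqrt{t\cdot V}$ for some fixed $\varepsilon'>0$. Then (F2), applied to $-\imath_t$, yields $1-\sigma(t)\ge\eta e^{c\varepsilon'\sqrt{\log n}}$. If $V_{\min}=0$, then $\gamma\ge t\cdot D+2\varepsilon Ln^{1/4}$, and the one-sided Chebyshev inequality bounds $1-\sigma(t)$ away from zero.

   In either case $1-\sigma(t)$ is of larger order than $\eta s_0$. Since $h(\overline m)-h(0)\ge H-C\eta s_0$, (23) follows.

Averaging (23) and using (22) contradicts (21). Hence $\log\overline M^*\le\gamma+\log n$ for all large $n$. Since $\varepsilon$ is arbitrary, the theorem follows. ∎
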